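\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title{\bfseries Reflecting end and Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short derivation of the multiple-contour integral found by Galleas and Lamers for the six-vertex partition function with domain walls and one reflecting end. One column of the lattice is reflected at the wall and moved to the opposite side, where Lagrange interpolation fixes the dependence on its inhomogeneity. The interpolation formula produces the integrand directly, normalization included. A second choice of nodes gives the functional equation of Galleas and Lamers.
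\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Domain-wall boundaries entered the six-vertex model with Korepin's work on norms of Bethe vectors \cite{Korepin}. Korepin noticed that a row and a column of the lattice freeze when their parameters are suitably related, and Izergin solved the resulting recurrence by a determinant \cite{Izergin}. When one side of the lattice is a reflecting end, in the sense of Cherednik and Sklyanin \cite{Cherednik,Sklyanin}, the corresponding determinant is due to Tsuchiya \cite{Tsuchiya}. It has been applied to alternating sign matrices \cite{Kuperberg} and to the surface free energy of the $XXZ$ chain \cite{KP}.

Galleas and Lamers \cite{GL} expressed Tsuchiya's partition function as an $L$-fold contour integral, in which the homogeneous limit can be taken by substitution. Their argument starts from a functional equation. It then locates special zeroes of the solution, lowers the lattice size by appealing to uniqueness of polynomial solutions, and fixes the normalization by an asymptotic computation. Lamers developed this method further, including a proof of uniqueness and an elliptic extension \cite{Lamers15,Lamers18}. It is also remarked in \cite{GL} that the integral, once known, can be checked against Tsuchiya's recurrences.

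The work closest to ours is Motegi's \cite{Motegi}, which treats general wavefunctions with a reflecting end. Motegi characterizes them by their degree and special values in the outermost inhomogeneity. He uses a crossing symmetry in the spectral parameters and an explicit one-particle wavefunction, and then verifies that a given sum over signed permutations has all the characterizing properties. Turning such special values into a recursion by Lagrange interpolation is a familiar device; see \cite{Lamers18} for ordinary domain walls and \cite{Garbali} for a nineteen-vertex model.

Here we observe that the integral of \cite{GL} is itself an iterated Lagrange formula, provided that one interpolates the partition function at $-\mu_1$ rather than at the inhomogeneity $\mu_1$. The reflection equation relates the two values in one line and accounts for the boundary prefactor of the integrand. The degree and all $2L$ interpolation values are read off from one triangular $2\times2$ matrix. As a result there is no functional equation to solve, no asymptotic analysis and no candidate formula to verify. We never commute a diagonal operator past a creation operator, and we do not need the crossing symmetry of the partition function. The symmetries and special values that we use are known, and we credit them where they occur. Our contribution is the derivation built from them.

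Section~\ref{sec:def} fixes the notation. In Section~\ref{sec:int} we establish three short lemmas, prove the integral formula, and recover the functional equation of \cite{GL} from the same lemmas. Section~\ref{sec:end} contains some final comments, and a vacuum eigenvalue is computed in the Appendix.

\section{Definitions and conventions}
\label{sec:def}

The model and its normalization are those of \cite{GL}. We take from the literature only the Yang-Baxter equation, the reflection equation and Sklyanin's reflection algebra, as stated below.

\paragraph{The $\cR$-matrix.}
Let $a(\lambda)=\sinh(\lambda+\gamma)$, $b(\lambda)=\sinh\lambda$ and $c=\sinh\gamma$. Let $\mathbb{V}=\mathbb{C}^2$ have basis $\uparrow,\downarrow$, and put $\sigma^-=\ket{\downarrow}\bra{\uparrow}$ and $\sigma^+=\ket{\uparrow}\bra{\downarrow}$. As a $2\times2$ matrix in the first factor of $\mathbb{V}\otimes\mathbb{V}$,
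\begin{equation}
\label{R}
\cR(\lambda)=\begin{pmatrix}
\operatorname{diag}\bigl(a(\lambda),b(\lambda)\bigr) & c\,\sigma^-\\[2pt]
c\,\sigma^+ & \operatorname{diag}\bigl(b(\lambda),a(\lambda)\bigr)
\end{pmatrix}.
\end{equation}
It conserves the number of down spins, satisfies $\cR_{12}=\cR_{21}$, and obeys the Yang-Baxter equation
\begin{equation}
\label{YBE}
\cR_{12}(\lambda_1-\lambda_2)\cR_{13}(\lambda_1)\cR_{23}(\lambda_2)
=\cR_{23}(\lambda_2)\cR_{13}(\lambda_1)\cR_{12}(\lambda_1-\lambda_2).
\end{equation}

\paragraph{Reflection equation.}
The matrix $\cK(\lambda)=\operatorname{diag}\bigl(b(h+\lambda),b(h-\lambda)\bigr)$ satisfies \cite{Cherednik,Sklyanin}
\begin{equation}
\label{RE}
\cR_{12}(\lambda-\mu)\cK_1(\lambda)\cR_{12}(\lambda+\mu)\cK_2(\mu)
=\cK_2(\mu)\cR_{12}(\lambda+\mu)\cK_1(\lambda)\cR_{12}(\lambda-\mu).
\end{equation}

\paragraph{Reflection algebra.}
For a list of inhomogeneities $Y=(\mu_1,\dots,\mu_L)$, the double-row monodromy matrix on $\mathbb{V}_0\otimes\mathbb{V}^{\otimes L}$ is
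\begin{equation}
\label{T}
\cT(\lambda)=\cR_{0L}(\lambda-\mu_L)\cdots\cR_{01}(\lambda-\mu_1)\,\cK_0(\lambda)\,
\cR_{01}(\lambda+\mu_1)\cdots\cR_{0L}(\lambda+\mu_L).
\end{equation}
We write it as $\left(\begin{smallmatrix}\cA&\cB\\ \cC&\cD\end{smallmatrix}\right)$ in $\mathbb{V}_0$. Sklyanin \cite{Sklyanin} showed that \eqref{RE} remains true with $\cT$ in place of $\cK$, the labels $1$ and $2$ referring to two copies of $\mathbb{V}_0$. Column $1$ is next to the wall and column $L$ is outermost. A prime on an operator will refer to the lattice without column $L$, so that
\begin{equation}
\label{peel}
\cT(\lambda)=\cR_{0L}(\lambda-\mu_L)\,\cT'(\lambda)\,\cR_{0L}(\lambda+\mu_L).
\end{equation}

\paragraph{Partition function.}
Let $\ket{0}=\ket{\uparrow\cdots\uparrow}$ and $\bra{\bar0}=\bra{\downarrow\cdots\downarrow}$. For $X=(\lambda_1,\dots,\lambda_L)$ the partition function is
\begin{equation}
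\label{Z}
\cZ(X|Y)=\bra{\bar0}\cB(\lambda_1)\cdots\cB(\lambda_L)\ket{0},
\end{equation}
with $\cZ=1$ for $L=0$. It is entire in all of its parameters. We write $X_i$ for the list $X$ without $\lambda_i$.

\paragraph{Auxiliary functions.}
Put $\lambda^\star=-\lambda-\gamma$, so that $a(2\lambda^\star)=-a(2\lambda)$, and let
\begin{equation}
\label{p}
p(\lambda,u)=a(\lambda+u)\,b(\lambda-u)=\tfrac12\bigl[\cosh(2\lambda+\gamma)-\cosh(2u+\gamma)\bigr].
\end{equation}
This function vanishes at $u=\lambda$ and $u=\lambda^\star$. It satisfies $p(\lambda^\star,u)=p(\lambda,u)$ and $\partial_u p(\lambda,u)=-a(2u)$. For lists $X$ and $Y$ of any lengths we also set
\begin{equation}
\label{G}
\Lambda(x|Y)=b(h+x)\prod_{\mu\in Y}a(x-\mu)a(x+\mu),
\qquad
G(x|X,Y)=\Lambda(x|Y)\prod_{\lambda\in X}\frac{p(\lambda,-x)}{p(\lambda,x)}.
\end{equation}
To compare with \cite{GL}, note that substituting $x=w^\star$ gives
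\begin{equation}
\label{Gstar}
G(w^\star|X,Y)=-a(w-h)\prod_{\mu\in Y}b(w-\mu)b(w+\mu)
\prod_{\lambda\in X}\frac{a(w-\lambda)}{b(w-\lambda)}\frac{a(w+\lambda+\gamma)}{b(w+\lambda+\gamma)}.
\end{equation}

\paragraph{Highest weight vector.}
The two vacuum eigenvalues found in \cite{Sklyanin} can be written as one formula,
\begin{equation}
\label{vac}
\bigl[b(\lambda+x)\cA(\lambda)+b(\lambda-x)\cD(\lambda)\bigr]\ket{0}=b(2\lambda)\,\Lambda(x|Y)\ket{0}
\qquad\text{for } x\in\{\lambda,\lambda^\star\}.
\end{equation}
A short proof is included in Appendix~\ref{sec:vac}.

\section{Interpolation approach}
\label{sec:int}

\subsection{The partition function $\cZ$}

The permutation symmetries in the first lemma are standard \cite{Tsuchiya,Kuperberg}. The sign change is visible in Tsuchiya's determinant. We obtain it by letting $\cK$ act on a column, an idea familiar from boundary difference equations \cite{JKKMW}.

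\begin{lemma}[Symmetries]
\label{lem:sym}
The function $\cZ(X|Y)$ is symmetric in $X$ and in $Y$, and for every $j$
\begin{equation}
\label{flip}
b(h+\mu_j)\,\cZ(X|\dots,\mu_j,\dots)=b(h-\mu_j)\,\cZ(X|\dots,-\mu_j,\dots).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take all parameters generic. The matrix element of the reflection algebra between $\bra{\uparrow\uparrow}$ and $\ket{\downarrow\downarrow}$ is
$a(\lambda-\mu)b(\lambda+\mu)\,[\cB(\lambda),\cB(\mu)]=0$. This gives the symmetry in $X$.

Next let $k=j+1$ and $S=\cR_{jk}(\mu_j-\mu_k)$. By \eqref{YBE},
\begin{align*}
S\,\cR_{0k}(\lambda-\mu_k)\cR_{0j}(\lambda-\mu_j)&=\cR_{0j}(\lambda-\mu_j)\cR_{0k}(\lambda-\mu_k)\,S,\\
S\,\cR_{0j}(\lambda+\mu_j)\cR_{0k}(\lambda+\mu_k)&=\cR_{0k}(\lambda+\mu_k)\cR_{0j}(\lambda+\mu_j)\,S.
\end{align*}
So moving $S$ through the product in \eqref{Z} interchanges columns $j$ and $k$. Both $\bra{\bar0}$ and $\ket{0}$ are invariant under relabelling the sites, and $S$ acts on both as $a(\mu_j-\mu_k)$. This gives the symmetry in $Y$.

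It now suffices to prove \eqref{flip} for $j=1$. Applied to the three central factors of \eqref{T}, equation \eqref{RE} says that $\cT(\lambda)\cK_1(\mu_1)=\cK_1(\mu_1)\,\cT(\lambda)|_{\mu_1\to-\mu_1}$. Move $\cK_1(\mu_1)$ through the product in \eqref{Z}. It acts as $b(h+\mu_1)$ on $\ket{0}$ and as $b(h-\mu_1)$ on $\bra{\bar0}$.
\end{proof}

We say that $f(u)$ has \emph{degree $n$} if $e^{nu}f(u)$ is a polynomial of degree at most $n$ in $e^{2u}$. Thus $\sinh(\pm u+\text{const})$ has degree one, and degrees add under multiplication. The next lemma is Korepin's freezing argument. The value at $x=\lambda_i$ is in \cite{Tsuchiya}, and the full statement follows, in other conventions, from \cite[Section~4]{Motegi}. We prove both values at once.

\begin{lemma}[Special values]
\label{lem:val}
Let $X$ have $L$ entries and let $Y$ have $L-1$ entries. Then $F(u)=\cZ(X|Y,-u)$ has degree $2L-1$, and
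\begin{equation}
\label{val}
F(x)=c\,b(2\lambda_i)\,\Lambda(x|Y)\prod_{k\neq i}p(\lambda_k,-x)\;\cZ(X_i|Y)
\qquad\text{for } x\in\{\lambda_i,\lambda_i^\star\}.
\end{equation}
\end{lemma}

\begin{proof}
Multiply out \eqref{peel} with $\mu_L=-u$, using \eqref{R} and $(\sigma^-)^2=0$. As a matrix in site $L$,
\begin{equation}
\label{tri}
\cB(\lambda)=\begin{pmatrix}
p(\lambda,u)\,\cB'(\lambda) & 0\\[3pt]
c\,\bigl[b(\lambda+u)\cA'(\lambda)+b(\lambda-u)\cD'(\lambda)\bigr] & p(\lambda,-u)\,\cB'(\lambda)
\end{pmatrix}.
\end{equation}
The function $F$ is a matrix element of the lower-left entry of $\cB(\lambda_1)\cdots\cB(\lambda_L)$. Each term of this entry has one off-diagonal factor, of degree one, and $L-1$ diagonal factors, of degree two. Hence $F$ has degree $2L-1$.

For \eqref{val} we may take $i=L$ by Lemma~\ref{lem:sym}. Since $p(\lambda_L,x)=0$, only the term with the off-diagonal factor in the last position survives at $u=x$. By \eqref{vac} this factor acts on the vacuum as $c\,b(2\lambda_L)\Lambda(x|Y)$. The other factors are $p(\lambda_k,-x)\cB'(\lambda_k)$ with $k<L$.
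\end{proof}

\begin{lemma}[Lagrange interpolation]
\label{lem:lag}
Let $P(u)=\pm\prod_x b(u-x)$, where $x$ runs over $n$ points that are distinct modulo $\pi\ii$. If $F$ has degree $n-1$, then
\begin{equation}
\label{lag}
\frac{F(u)}{P(u)}=\sum_x\frac{F(x)}{P'(x)\,b(u-x)},\qquad P'=\frac{\dd P}{\dd u}.
\end{equation}
\end{lemma}

\begin{proof}
After multiplication by $P(u)$, both sides have degree $n-1$ and agree at $n$ points with distinct values of $e^{2u}$.
\end{proof}

\subsection{Multiple integral representation}

We now prove the main result, Theorem~2 of \cite{GL}. Assume that $b(h+\mu_i)\neq0$ for all $i$, and define
\begin{equation}
\label{H}
H(w_1,\dots,w_L)=c^L\prod_{i=1}^L\frac{b(2w_i)}{a(2w_i)}\frac{b(h-\mu_i)}{b(h+\mu_i)}\,\Theta_i
\prod_{1\le i<j\le L}a(\mu_i+w_j)\,b(\mu_i-w_j)\,b(w_i-w_j)^2,
\end{equation}
where
\begin{align}
\Theta_i={}&\frac{b(w_i+h)}{a(w_i-\mu_i)}\prod_{j=i}^La(w_i-\mu_j)a(w_i+\mu_j)
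\prod_{k=i+1}^L\frac{a(w_k-w_i)}{b(w_k-w_i)}\frac{b(w_k+w_i)}{a(w_k+w_i)}\nonumber\\
&-\frac{a(w_i-h)}{b(w_i+\mu_i)}\prod_{j=i}^Lb(w_i-\mu_j)b(w_i+\mu_j)
\prod_{k=i+1}^L\frac{a(w_i-w_k)}{b(w_i-w_k)}\frac{a(w_i+w_k+\gamma)}{b(w_i+w_k+\gamma)}.
\label{Theta}
\end{align}
As in \cite{GL}, the contours must enclose the $\lambda_j$ and no other singularities. Precisely, $w_i$ runs over the positively oriented boundary of a bounded open set $\Omega_i$ with piecewise smooth boundary. Each $\Omega_i$ contains all the $\lambda_j$, its closure contains no $\lambda_j+n\pi\ii$ with $n\in\mathbb{Z}\setminus\{0\}$, and $H$ has no poles on $\overline\Omega_1\times\dots\times\overline\Omega_L$. Unions of small discs will do whenever all $a(\lambda_j+\lambda_k)$ are non-zero and no $\lambda_j-\lambda_k$ is a non-zero multiple of $\pi\ii$. The $\lambda_j$ may coincide, and so may the $\mu_j$.

\begin{theorem}
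\label{thm:int}
For every $L\geq1$,
\begin{equation}
\label{main}
\cZ(\lambda_1,\dots,\lambda_L|\mu_1,\dots,\mu_L)=\oint\dots\oint\prod_{i=1}^L\frac{\dd w_i}{2\pi\ii}\;
\frac{H(w_1,\dots,w_L)}{\prod_{i,j=1}^Lb(w_i-\lambda_j)}.
\end{equation}
\end{theorem}

\begin{proof}
With the contours fixed, both sides are continuous in the $\lambda_j$. So we may assume that the $2L$ points $\lambda_j,\lambda_j^\star$ are distinct modulo $\pi\ii$.

\medskip
\textit{Step 1.} We reflect the first column and move it to the outside. Put $Y=(\mu_2,\dots,\mu_L)$ and $F(u)=\cZ(X|Y,-u)$. By Lemma~\ref{lem:sym},
\begin{equation}
\label{step1}
\cZ(X|\mu_1,Y)=\frac{b(h-\mu_1)}{b(h+\mu_1)}\,F(\mu_1).
\end{equation}

\textit{Step 2.} We interpolate $F$ at the zeroes of $P(u)=\prod_{k=1}^Lp(\lambda_k,u)$. For $x\in\{\lambda_i,\lambda_i^\star\}$ we have $p(\lambda_i,u)=a(x+u)b(x-u)$, and hence
\begin{equation*}
P'(x)=-a(2x)\prod_{k\neq i}p(\lambda_k,x),\qquad
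\frac{P(u)}{b(u-x)}=-a(x+u)\prod_{k\neq i}p(\lambda_k,u).
\end{equation*}
Lemmas~\ref{lem:val} and~\ref{lem:lag} therefore give
\begin{equation}
\label{step2}
F(\mu_1)=c\sum_{i=1}^L\frac{b(2\lambda_i)}{a(2\lambda_i)}\,\theta(\lambda_i,\mu_1|X_i,Y)
\prod_{k\neq i}p(\lambda_k,\mu_1)\;\cZ(X_i|Y),
\end{equation}
where the nodes $\lambda_i$ and $\lambda_i^\star$ have been combined into
\begin{equation*}
\theta(w,\mu|X,Y)=a(w+\mu)\,G(w|X,Y)-a(w^\star+\mu)\,G(w^\star|X,Y).
\end{equation*}
By \eqref{G}, \eqref{Gstar} and $a(w^\star+\mu)=-b(w-\mu)$, these two terms are the two lines of \eqref{Theta}:
\begin{equation*}
\Theta_i=\theta\bigl(w_i,\mu_i\,\big|\,(w_{i+1},\dots,w_L),(\mu_{i+1},\dots,\mu_L)\bigr).
\end{equation*}
Iterating \eqref{step1} and \eqref{step2} down to $L=0$, we obtain
\begin{equation}
\label{sum}
\cZ=c^L\sum_{\sigma\in S_L}\Biggl[\,\prod_{i=1}^L\frac{b(2w_i)}{a(2w_i)}\frac{b(h-\mu_i)}{b(h+\mu_i)}\,\Theta_i
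\prod_{i<j}p(w_j,\mu_i)\Biggr]_{w_i=\lambda_{\sigma(i)}}.
\end{equation}

\textit{Step 3.} We evaluate \eqref{main} by residues. The poles are at $w_i=\lambda_{\sigma(i)}$, where $\sigma$ is any map from $\{1,\dots,L\}$ to itself. The product $\Theta_i\prod_{j>i}b(w_i-w_j)$ is regular at these points. So $H$ retains the factor $\prod_{i<j}b(w_i-w_j)$, and only permutations contribute. For a permutation the residue is the value of
\begin{equation*}
\frac{H(w_1,\dots,w_L)}{\prod_{i\neq j}b(w_i-w_j)}=\frac{H(w_1,\dots,w_L)}{\prod_{i<j}\bigl[-b(w_i-w_j)^2\bigr]}
\end{equation*}
at $w_i=\lambda_{\sigma(i)}$. Since $-a(\mu_i+w_j)b(\mu_i-w_j)=p(w_j,\mu_i)$, this is the corresponding term of \eqref{sum}.
\end{proof}

\begin{remark}
The proof gives slightly more. The function $\cZ$ has degree $L$ in $h$, and by \eqref{flip} it vanishes at each $h=\mu_j$. Thus $\cZ/\prod_jb(h-\mu_j)$ does not depend on $h$, as is also known from Tsuchiya's determinant. In the recursion for this ratio we may then choose $h$ afresh at every step. Hence \eqref{main} remains true if $h$ is replaced, in $\Theta_i$ and in $b(h+\mu_i)$, by any $h_i$ with $b(h_i+\mu_i)\neq0$.
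\end{remark}

\subsection{Functional equations}

The functional equation, Theorem~1 of \cite{GL}, played no role above. It is another instance of Lemma~\ref{lem:lag}, on a lattice that is one size larger. Let $X$ and $Y$ have $L$ entries each. By \eqref{G} and \eqref{Gstar}, the coefficients in \cite{GL} are
\begin{align*}
M_0&=\bar\Lambda(\lambda_0)-G(\lambda_0|X,Y),\\
M_i&=c\,\frac{b(2\lambda_i)}{a(2\lambda_i)}
\left[\frac{G(\lambda_i|X_i,Y)}{b(\lambda_i-\lambda_0)}+\frac{G(\lambda_i^\star|X_i,Y)}{a(\lambda_i+\lambda_0)}\right],
\end{align*}
with
\begin{equation*}
\bar\Lambda(\lambda)=\frac{c\,b(h-\lambda)}{a(2\lambda)}\prod_{\mu\in Y}a(\lambda-\mu)a(\lambda+\mu)
+\frac{b(2\lambda)\,a(\lambda+h)}{a(2\lambda)}\prod_{\mu\in Y}b(\lambda-\mu)b(\lambda+\mu).
\end{equation*}

\begin{theorem}
\label{thm:fun}
The following identity of meromorphic functions holds:
\begin{equation}
\label{fun}
M_0\,\cZ(X|Y)+\sum_{i=1}^LM_i\,\cZ(\lambda_0,X_i|Y)=0.
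\end{equation}
\end{theorem}

\begin{proof}
Take all parameters generic and apply \eqref{lag} at $u=\lambda_0$ to
\begin{equation*}
F(u)=\cZ(\lambda_0,X|Y,-u),\qquad P(u)=p(\lambda_0,-u)\prod_{k=1}^Lp(\lambda_k,u).
\end{equation*}
By \eqref{val} and $p(\lambda_0,-\lambda_0)=c\,b(2\lambda_0)$, the left-hand side is $G(\lambda_0|X,Y)\,\cZ(X|Y)$. A node $x\in\{\lambda_i,\lambda_i^\star\}$ with $i\geq1$ contributes
\begin{equation*}
\frac{c\,b(2\lambda_i)}{a(2x)\,b(x-\lambda_0)}\,G(x|X_i,Y)\,\cZ(\lambda_0,X_i|Y),
\end{equation*}
and these two terms add up to $M_i\,\cZ(\lambda_0,X_i|Y)$. The remaining nodes are $-x$ with $x\in\{\lambda_0,\lambda_0^\star\}$. There $P'(-x)=a(2x)\prod_{k=1}^Lp(\lambda_k,-x)$, while \eqref{flip} gives $F(-x)=F(x)\,b(h-x)/b(h+x)$. By \eqref{val} such a node contributes
\begin{equation*}
\frac{c\,b(2\lambda_0)\,b(h-x)}{a(2x)\,b(\lambda_0+x)}\prod_{\mu\in Y}a(x-\mu)a(x+\mu)\;\cZ(X|Y),
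\end{equation*}
and these two terms add up to $\bar\Lambda(\lambda_0)\,\cZ(X|Y)$.
\end{proof}

\section{Concluding remarks}
\label{sec:end}

The main factors of the integrand now have direct explanations. The ratio $b(h-\mu_i)/b(h+\mu_i)$ is the ratio of the two entries of $\cK(\mu_i)$. The two lines of $\Theta_i$ come from the two zeroes of the upper diagonal entry of \eqref{tri}, and $a(2w_i)$ is, up to sign, the derivative of $p$ at those zeroes. That the two lines are related by crossing is in keeping with the crossing-symmetrized sum of \cite{Lamers18}.

Both theorems of \cite{GL} follow from the same three lemmas, and neither is used to prove the other. Whether \eqref{fun} determines $\cZ$ up to a constant is a separate question, which the present proof does not need; we refer to \cite{Lamers15} for it. We have not treated the elliptic model of \cite{Lamers15}, where one would have to interpolate with theta functions and keep track of the dynamical parameter.

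\appendix

\section{Properties of $\ket{0}$}
\label{sec:vac}

Here we prove \eqref{vac}. The operators $\cA(\lambda)$ and $\cD(\lambda)$ conserve the number of down spins, so $\ket{0}$ is an eigenvector of both. Call the eigenvalues $\alpha$ and $\delta$. With $a_\pm=a(\lambda\pm\mu_L)$ and $b_\pm=b(\lambda\pm\mu_L)$, equations \eqref{R} and \eqref{peel} give
\begin{equation*}
\alpha=a_-a_+\,\alpha',\qquad \delta=c^2\alpha'+b_-b_+\,\delta'.
\end{equation*}
For $L=0$ we have $\alpha=b(h+\lambda)$ and $\delta=b(h-\lambda)$. Thus $\alpha=\Lambda(\lambda|Y)$, which is \eqref{vac} for $x=\lambda$.

For $x=\lambda^\star$ the eigenvalue in question is $\epsilon=a(2\lambda)\delta-c\,\alpha$. Since $a_-a_+-b_-b_+=c\,a(2\lambda)$, we find
\begin{equation*}
\epsilon=b_-b_+\,\epsilon'=a(\lambda^\star-\mu_L)\,a(\lambda^\star+\mu_L)\,\epsilon'.
\end{equation*}
For $L=0$ we have $\epsilon=a(2\lambda)b(h-\lambda)-c\,b(h+\lambda)=b(2\lambda)\,b(h+\lambda^\star)$. Hence $\epsilon=b(2\lambda)\Lambda(\lambda^\star|Y)$, as required.

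\end{document}
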